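# Free gl(N) foam state spaces and link homology on surfaces of arbitrary genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akhmechet and Khovanov constructed free equivariant state spaces for SL(2) and SL(3) webs in the annulus, and Akhmechet extended this to gl(N). We construct free equivariant gl(N) state spaces, for every N, on every compact connected oriented surface other than the sphere, and compute their graded ranks. This gives a functorial colored gl(N) homology of finite rank for links in thickened surfaces. For the annulus it is the anchored theory.

## 1. Introduction

### Known results

Robert and Wagner [RW] assign to a planar gl(N) web a free module whose rank is the number of colorings of the web. Akhmechet and Khovanov [AK] prove the analogous theorem for SL(2) and oriented SL(3) webs in the annulus, using anchored foams. The strongest extension I know is Akhmechet's theorem [A] for gl(N) webs in the annulus. A non-equivariant annular theory was constructed earlier by Queffelec and Rose [QR].

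On other surfaces there are finite-rank theories for N = 2, due to Asaeda–Przytycki–Sikora [APS], Queffelec–Wedrich [QW] and, for punctured discs, Winkeler [W]. For general N there is a link invariant with values in complexes of webs and foams on the surface [ETW, GW]. To my knowledge, the freeness theorem has not been extended beyond the annulus for any N ≥ 3. The difficulty is noted in [AK, §3.4]: already in the twice-punctured plane, SL(3) webs cannot in general be reduced to circles.

### New results

Let N ≥ 2 and $R=\mathbb Z[x_1,\dots,x_N]$, with $\deg x_i=2$. Let Σ be a compact connected oriented surface other than the sphere.

For a graded ring $A$, put $\widehat A=A$ if $\partial\Sigma\ne\emptyset$. If Σ is closed, let $\widehat A$ be the ring of finite sums of homogeneous Laurent series $\sum_{n\ge n_0}a_nT^n$, where $\deg T=\chi(\Sigma)$.

Fix a point $p\in\Sigma$ and a vector field ξ with no zeros outside $p$. If $\partial\Sigma\neq\emptyset$, take $p\in\partial\Sigma$ and ξ nowhere zero. Rotation numbers are measured relative to ξ.

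A coloring $c$ of a web Γ determines oriented multicurves $\Gamma_i(c)$, formed by the edges whose color contains $i$. It also determines the embedded oriented multicurves $\Gamma_{ij}(c)=\Gamma_i(c)-\Gamma_j(c)$. Put
$$\operatorname{rot}(c)=\sum_{i<j}\operatorname{rot}\Gamma_{ij}(c),\qquad [c]=([\Gamma_1(c)],\dots,[\Gamma_N(c)])\in H_1(\Sigma)^N .$$

**Theorem A.** There is an $R$-linear, degree-preserving functor $M=M_\Sigma$ from the gl(N) foam category of Σ to $\mathbb Z\times H_1(\Sigma)^N$-graded $\widehat R$-modules with the following properties.

1. For every web Γ, the module $M(\Gamma)$ is free, with a homogeneous basis indexed by the colorings of Γ. Its graded rank is
$$\sum_c q^{\operatorname{rot}(c)}y^{[c]}.$$
2. For the disc, $M$ is the Robert–Wagner functor with scalars extended to $R$. For the annulus, it is the anchored state space functor of [A].
3. Suppose $\partial\Sigma'\ne\emptyset$ and Σ is obtained from Σ′ by removing discs from its interior. On webs and foams in Σ, the functor $M_{\Sigma'}$ has a natural finite filtration whose associated graded functor is $M_\Sigma$.

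**Corollary B.** An oriented link $L\subset\Sigma\times[0,1]$, colored by exterior powers, determines up to homotopy a bounded complex $C_\Sigma(L)$ of free graded $\widehat R$-modules of finite rank. This complex is functorial under link cobordisms. In the situation of A(3), for each $R$-algebra $k$ there is a spectral sequence from $H(C_\Sigma(L)\otimes k)$ to $H(C_{\Sigma'}(L)\otimes k)$. In particular, for planar Σ there is one converging to the Khovanov–Rozansky homology of $L\subset\mathbb R^3$.

No difference $x_i-x_j$ is inverted, so one can set all $x_i=0$. The ground ring then becomes $\mathbb Z$ for surfaces with boundary, $\mathbb Z((T))$ for the torus, and $\mathbb Z[T^{\pm1}]$ for closed surfaces of higher genus.

For several punctures, I do not claim that $M$ is the state space of the multi-line evaluation suggested in [AK, §3.4], or that it agrees with [APS] when N = 2. Unoriented SL(3) foams are not treated.

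### Method

We replace the exponent χ/2 in the Robert–Wagner formula by a count of positive horizontal tangencies. We then define $M(\Gamma)$ by one condition for each hyperplane $x_i=x_j$. A depth argument reduces freeness to intersections of two hyperplanes, as in the work of Guillemin and Zara on moment graphs [GZ]. The main remaining case concerns sl(3) webs. The key observation, Lemma 5, is that a *colored* sl(3) web can be simplified even when the web itself is irreducible.

## 2. Conventions and quoted results

A *web* is an oriented trivalent graph in the interior of Σ, missing $p$. Circles are allowed. Edges have labels in $\{1,\dots,N\}$ satisfying the flow condition.

A *foam* $F:\Gamma_0\to\Gamma_1$ is a Robert–Wagner foam embedded in $\operatorname{int}\Sigma\times[0,1]$ and vertical near its ends. Its local models are a facet, a seam with labels $a,b,a+b$, and a tetrahedral vertex. Facets may be decorated by symmetric polynomials. Weighted by its labels, $F$ is a 2-chain with boundary $\Gamma_1-\Gamma_0$. Locally it is therefore the jump locus of an integer *height function* on its complement.

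A *coloring* κ assigns to each facet labeled $a$ an $a$-element subset of $\{1,\dots,N\}$. At a seam, the largest subset must be the disjoint union of the other two. Colorings of webs are defined in the same way. A coloring gives:

- embedded oriented surfaces $F_i$ and $F_{ij}=F_i-F_j$;
- the product $P(F,\kappa)$ of the values of the decorations;
- for $i<j$, an oriented 1-manifold $\theta^+_{ij}$, consisting of the components of the seam locus bounding $F_i\cap F_j$ that are positive in the cyclic-order convention of [RW].

For a closed foam in $\mathbb R^3$, the Robert–Wagner evaluation is the sum over κ of
$$\langle F,\kappa\rangle=(-1)^{\sum_i i\chi(F_i)/2+\sum_{i<j}\#\theta_{ij}^+}\,P(F,\kappa)\prod_{i<j}(x_i-x_j)^{-\chi(F_{ij})/2}.$$
We use two results about it.

**(RW1)** [RW, Theorem 3.30]. The state space of a planar web, defined from this evaluation by the universal construction, is free. Its rank is the number of colorings.

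**(RW2)** [RW, §2, the symmetry and Kempe-move lemmas]. Exchanging $i$ and $j$ on a component $S$ of $F_{ij}$ multiplies the undecorated evaluation by $(-1)^{\chi(S)/2}u_S$, where
$$u_S=\prod_{k\ne i,j}\Big(\frac{x_i-x_k}{x_j-x_k}\Big)^{m_k}.$$
The integers $m_k$ are unaffected by such exchanges on the other components of $F_{ij}$.

The *foam category* of Σ has webs as objects. Its morphisms are $R$-linear combinations of foams, modulo isotopy and local relations. A local relation is a combination of foams in a ball all of whose closures in $\mathbb R^3$ evaluate to zero. The degree of a foam is $\deg P-\sum_{i<j}\chi(F_{ij})$, which is independent of the coloring.

## 3. Weights of foams

### Positive tangencies

Let $S\subset\Sigma\times[0,1]$ be an embedded oriented cobordism from $C_0$ to $C_1$. Smooth it and make the coordinate $t\in[0,1]$ a Morse function with distinct critical values. Call a critical point *positive* if the projection $S\to\Sigma$ preserves orientation there, and *negative* otherwise. Give extrema index $+1$ and saddles index $-1$.

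Let $\chi_\pm(S)$ be the sums of the indices of the positive and negative critical points. A cup has $\chi_+=1$ if its boundary is counterclockwise, and $\chi_+=0$ otherwise. For a cap the two cases are exchanged.

Let $d(S)$ be the degree of the projection over $p$. The Poincaré–Hopf theorem gives
$$\chi_++\chi_-=\chi(S),\qquad \chi_+-\chi_-=\operatorname{rot}C_1-\operatorname{rot}C_0+\chi(\Sigma)\,d(S).\tag{1}$$
So $\chi_+$ is invariant under isotopy relative to the boundary. An isotopy of the boundary only adds a collar without critical points, so $\chi_+$ is invariant under that too. It is additive under composition.

The following is a version of Thurston's inequality for foliations [T].

**Lemma 1.** Suppose $S$ is connected and no component of its boundary is contractible in Σ. If $S$ is a sphere then $\chi_+(S)=1$. Otherwise $\chi_+(S)\le0$.

*Proof.* A sphere bounds a ball, so $d=0$ and (1) applies. Suppose $S$ is not a sphere.

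The three level circles adjacent to a saddle project to the boundary of a pair of pants in Σ. If one of them is contractible, the pants lie in a disc or in an essential annulus. Hence the number of contractible circles among them is 0, 1 or 3. Call a critical point *inessential* if it is adjacent to a contractible level circle. Every extremum is inessential.

Let $r(t)$ be the number of counterclockwise contractible circles at level $t$, minus the number of clockwise ones. At a positive inessential point $r$ changes by the index, and at a negative one by minus the index. This follows from (1) in the disc or annulus, framed so that essential circles have rotation number zero. Other saddles do not change $r$.

Since $r(0)=r(1)=0$, the positive and negative inessential points have the same total index. All remaining critical points are saddles. Therefore $2\chi_+(S)$ is at most the total index of the inessential points.

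In the Reeb graph of $t$, take the subgraph formed by the edges that represent contractible circles. Suppose a component $Y$ of it has $m$ extrema, $s_1$ univalent saddles and $s_3$ trivalent saddles. Its total index is
$$m-s_1-s_3=2\chi(Y)-2s_1.$$
If this is positive, then $Y$ is a tree and $s_1=0$. In that case $Y$ is the whole Reeb graph and $S$ is a sphere, which we excluded. ∎

### A functor with denominators

Let Θ be the oriented one-dimensional TQFT, with values in $\mathbb Z$-supermodules, that assigns an odd free module of rank one to a point. Every cobordism acts by an isomorphism, and a circle evaluates to $-1$.

For a colored web $(\Gamma,c)$, let $\theta^+_{ij}(c)$ be the oriented 0-manifold cut out by $\theta^+_{ij}$ of the product foam. Choose a generator $e_c$ of $\bigotimes_{i<j}\Theta(\theta_{ij}^+(c))$. A colored foam from $c_0$ to $c_1$ acts through the cobordisms $\theta^+_{ij}$, and sends $e_{c_0}$ to $\varepsilon(F,\kappa)e_{c_1}$ with $\varepsilon=\pm1$.

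Put $\lambda_i=N+1-2i$ and $Z(\kappa)=\sum_{i<j}F_{ij}=\sum_i\lambda_iF_i$. Define
$$w(F,\kappa)=\varepsilon(F,\kappa)\,(-1)^{\sum_i i\chi_+(F_i)}\,T^{d(Z(\kappa))}\,P(F,\kappa)\prod_{i<j}(x_i-x_j)^{-\chi_+(F_{ij})}.\tag{2}$$
If $\partial\Sigma\ne\emptyset$, then $d=0$ and $T$ does not occur. For a closed foam in a ball, $w(F,\kappa)=\langle F,\kappa\rangle$.

Let $K$ be $R$ with all $x_i-x_j$ inverted. Put
$$V(\Gamma)=\bigoplus_c\widehat K e_c,\qquad F(e_c)=\sum_{\kappa|_{\rm bottom}=c}w(F,\kappa)\,e_{\kappa|_{\rm top}}.$$
These maps are isotopy invariant and respect composition. Give $e_c$ the degree $(\operatorname{rot}(c),[c])$. By (1), a foam $F$ acts with degree $(\deg F,0)$.

**Lemma 2.** Let $U$ be a ball whose boundary meets the foams under consideration transversely in a web ω.

(a) Suppose two undecorated colored foams agree outside the interior of $U$. Place $U$ in $\mathbb R^3$. Their parts in $U$ can be closed up by a common colored foam, and the ratio of their weights is the ratio of the resulting colored Robert–Wagner evaluations.

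(b) $V$ satisfies all local relations.

*Proof.* The pairing between foams inside and outside $U\subset\mathbb R^3$ factors through the vector space over $\operatorname{Frac}R$ spanned by the colorings of ω. By (RW1), its rank is the dimension of that space. So the outside foams span the dual space. In particular, every coloring of ω extends to some outside foam.

In (a), corresponding surfaces differ by cycles in $U$, so they have the same $d$. By (1), the difference of their values of $\chi_+$ is half the difference of their Euler characteristics, which can be computed in $U$. The parts of the two curves $\theta_{ij}^+$ in $U$ give two generators of the same rank-one module. Their ratio does not depend on the outside. This proves (a).

Since outside foams span the dual space, a local relation holds separately for each coloring of ω. Now (a) gives (b). ∎

## 4. The lattice

Call a partition π of $\{1,\dots,N\}$ *small* if its non-singleton blocks are one pair, two pairs, or one triple. Put
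$$R_\pi=R\big[(x_a-x_b)^{-1}: a,b\text{ in different blocks}\big].$$
We identify a pair $\alpha=\{i<j\}$ with the partition whose only non-singleton block is α. We write $\alpha\in\pi$ if α lies in a block of π; then $R_\pi\subset R_\alpha$. Unique factorization gives $\bigcap_\alpha R_\alpha=R$.

Call a coloring $c$ *α-essential* if $\Gamma_{ij}(c)$ has no contractible component.

**Definition 3.** Let $M_\alpha(\Gamma)\subset V(\Gamma)$ be the $\widehat{R_\alpha}$-span of all vectors $F(e_{c_0})$, where $F:\Gamma_0\to\Gamma$ is any foam and $c_0$ is an α-essential coloring of $\Gamma_0$. Put
$$M(\Gamma)=\bigcap_\alpha M_\alpha(\Gamma).$$

These submodules are graded and are preserved by foams. By Lemma 2, $M$ is a functor on the foam category.

**Lemma 4.** Let $F$ be a foam whose decorations have coefficients in $R_\alpha$. Let $c_0,c_1$ be α-essential colorings of its ends. Then the coefficient of $e_{c_1}$ in $F(e_{c_0})$ lies in $\widehat{R_\alpha}$.

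*Proof.* We adapt the integrality argument of [RW]. Group the colorings with these boundary values into classes related by exchanging $i$ and $j$ on spherical components of $F_{ij}$. Consider a class with spheres $S_1,\dots,S_m$. By Lemma 1, $\chi_+(F_{ij})\le m$.

The spheres are disjoint and bound balls, so they all lie in one ball. By Lemma 2(a) and (RW2), the sum of the weights in the class is a power of $T$, times an element of $R_\alpha$, times
$$\prod_{l=1}^m\frac{P_l-u_{S_l}P_l'}{x_i-x_j}.$$
Here $P_l$ and $P_l'$ are the values of the decorations on $S_l$ before and after the exchange. Modulo $x_i-x_j$ we have $P_l\equiv P_l'$ and $u_{S_l}\equiv1$. So each factor lies in $R_\alpha$. ∎

### An order on states

A *state* is a pair $\mu=(c,n)$, where $n\in\mathbb Z$ if Σ is closed and $n=0$ otherwise. Put $e_\mu=T^ne_c$ and identify $c$ with $(c,0)$. We write vectors as $v=\sum v_\mu e_\mu$ with $v_\mu\in K$. From now on we work in one homology degree $[c]$ at a time.

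Let $z(c)=\sum_i\lambda_i\Gamma_i(c)$. For states $\mu=(c,n)$ and $\nu=(c',n')$, there is a unique 2-chain $B(\mu,\nu)$ in Σ with boundary $z(c')-z(c)$ and multiplicity $n'-n$ at $p$. It is an integer combination of faces of Γ. Write $\mu\prec\nu$ if this chain is nonnegative and nonzero.

Suppose two colorings $\kappa,\kappa'$ of a foam agree at the bottom and contribute to the states $\mu,\nu$ at the top. By (2),
$$B(\mu,\nu)\text{ is the projection to }\Sigma\text{ of }Z(\kappa')-Z(\kappa).\tag{3}$$

Fix a state $\mu_0$. Order the states μ by the sum of the face multiplicities of $B(\mu_0,\mu)$, and break ties by a fixed order on colorings. This total order $<$ refines $\prec$, is invariant under $T$, and has finite intervals. A set of states is bounded below exactly when its exponents $n$ are. When $\partial\Sigma\ne\emptyset$, any total order refining $\prec$ can be used below.

The *leading term* of a nonzero vector is its term with the smallest state.

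## 5. Triangular vectors for small partitions

### Colored sl(3) webs

An sl(3) web is an oriented trivalent graph whose vertices are sources or sinks. A Tait coloring gives each edge one of three ordered colors, distinct at each vertex. An $ij$-circle is a component of the union of the edges colored $i$ or $j$.

Draw an edge $e$ vertically, with its sink at the bottom and its source at the top. The four adjacent half-edges then point upward. Call $e$ a *bounce* if the two left half-edges have the same color $i$. The two right ones then have the same color $j$. Call a bounce *good* if $i>j$.

A bounce can be *unzipped*, that is, replaced by two parallel upward strands colored $i$ and $j$. The *zip* is the usual sl(3) foam from the unzipped web to the original one.

For a good bounce, all three bicolored surfaces of the zip have $\chi_+=0$. The two involving the color of $e$ are products. The third is oriented as color $j$ minus color $i$, so its left strand points down and its right strand points up. It has a single saddle, at which the region to the left of the curves shrinks. That saddle is negative.

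**Lemma 5.** Every Tait-colored sl(3) web in Σ is obtained from one with no contractible bicolored circles by births of circles, followed by zips that create good bounces.

*Proof.* Unzipping removes two vertices. So we may unzip good bounces until none is left.

Give a sink the sign $+$ if its colors read $1,2,3$ counterclockwise. Give a source the sign $+$ if they read $1,2,3$ clockwise. Give all other vertices the sign $-$. An edge is a bounce exactly when its ends have the same sign.

At a sink of sign $+$, the triple (color of $e$, left color, right color) is a cyclic permutation of $(1,2,3)$. It follows that the good bounces are exactly:

- the edges of color 2 with signs $++$;
- the edges of color 1 or 3 with signs $--$.

Let $n_\pm$ be the numbers of vertices of each sign. Each color gives a perfect matching of the vertices. Since there are no good bounces, color 2 gives $n_+\le n_-$ and color 1 gives $n_-\le n_+$. Thus $n_+=n_-$, and each matching has equally many $++$ and $--$ edges. One of these two numbers is zero for each color. Hence there are no bounces at all.

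Consequently, along any bicolored circle, the edges of the third color leave alternately to the left and to the right.

Suppose some contractible $ij$-circle passes through a vertex, and choose an innermost such circle $C$. Every vertex lies on an $ij$-circle, so the open disc bounded by $C$ contains no vertex. An edge leaving $C$ inward therefore ends on $C$, from the inside. Sources and sinks alternate along $C$, and so do inward and outward edges. So this edge joins two sources or two sinks, which is impossible.

Thus every contractible bicolored circle is a vertex-free component, and the disc it bounds contains no vertices. Remove these circles, innermost first. ∎

### Lifting to gl(2) and gl(3)

Let $n\in\{2,3\}$. The *reduction* of a web or foam with labels at most $n$ is its chain modulo $n$. Concretely, delete the parts labeled $n$. Then forget orientations if $n=2$, and reverse the parts labeled 2 if $n=3$.

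For $n=2$, colorings with two colors correspond to orientations of the reduction, by taking the bicolored curve or surface. For $n=3$, they correspond to Tait colorings: both $\{i\}$ and its complement become the color $i$. Bicolored curves and surfaces are unchanged by reduction.

**Lemma 6.** Let Γ have labels at most $n$, and let $G$ be a birth or a zip ending at the reduction of Γ. Then $G$ is the reduction of a foam with labels at most $n$ that ends at Γ.

*Proof.* Let $D$ be a disc outside which $G$ is a product, and let $h$ be the height function of Γ on $D$. Choose a real function φ on $D$ with $h-n<\varphi<h$ on each face. Require these inequalities to stay strict on the closure of the face, except along edges labeled $n$. Along such an edge, require φ to cross the height of the lower side transversely. Such functions exist near each edge and vertex. The conditions are convex, so a partition of unity gives φ.

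Extend φ to $D\times[0,1]$, independently of $t$ near the top and the sides, with its integer level sets in general position with respect to $G$. The foam $G$ has a height function $\bar h$ modulo $n$ that extends $h$. Extend $h$ itself by taking the unique integer in $(\varphi,\varphi+n)$ congruent to $\bar h$.

The jump locus of $h$ consists of $G$, with nonzero jumps smaller than $n$, and of pieces of level surfaces of φ, with jump $n$. Where such a piece meets a facet of $G$ we get a seam. Where it meets a seam of $G$, we get a tetrahedral vertex with heights $m,m+1,m+2,m+3$. So the jump locus is a foam with reduction $G$. Extend it as a product outside $D$. ∎

### Superposition

**Lemma 7.** Let π be a partition. Suppose $\Gamma=\sum_I\Gamma^I$, summed over the blocks, where $\Gamma^I$ is supported on Γ, has the orientations of Γ, and has labels at most $|I|$. Let $F^I$ be foams ending at $\Gamma^I$, with labels at most $|I|$.

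After isotopies of the $F^I$ fixing their tops, their sum is a foam $F$ ending at Γ, and their orientations agree wherever they overlap. If their bottom webs are disjoint, the bottom of $F$ is isotopic to the union of those webs.

*Proof.* An integer simplicial 1-cocycle on a triangulated 3-manifold is dual to a foam. Indeed, label and coorient each dual 2-cell by the value of the cocycle, and discard the cells with value zero. The four heights in a tetrahedron give the tetrahedral model or, if some of them coincide, a simpler model.

Choose a fine triangulation in which all $F^I$ are subcomplexes. For a simplex σ, let $h_I^+(\sigma)$ be the largest value of the local height function $h_I$ of $F^I$ on a region adjacent to the interior of σ. The differences
$$h_I^+(\sigma)-h_I^+(\tau)\ \ge0\qquad(\sigma\subset\tau)$$
define a cocycle $u_I$ on the barycentric subdivision.

The dual 3-cells of the subdivision are the handles associated with the original triangulation. The foam dual to $u_I$ arises by giving each handle to the highest adjacent region of $F^I$. In each local model, this expands the highest region by a collar, then expands the next region by a collar in the complement, and so on. It is therefore a small isotopic push-off of $F^I$.

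The cocycles $u_I$ never have opposite signs on an edge. So the foam dual to $\sum_I u_I$ is the sum of these push-offs, without cancellation. On the top surface, all $h_I$ weakly increase in the same direction across each edge of Γ. Hence $(\sum h_I)^+=\sum h_I^+$ there. The top web, with its decomposition, is thus a push-off of Γ, and we isotope it back. The last assertion holds because the push-offs are small. ∎

### The construction

**Proposition 8.** Let π be small and let $c$ be a coloring of Γ.

(a) There is a foam $F:\Gamma_0\to\Gamma$, homogeneously decorated over $R_\pi$, and a coloring $c_0$ that is α-essential for all $\alpha\in\pi$, with the following property. Up to a unit of $R_\pi$ and a power of $T$, the vector $F(e_{c_0})$ is
$$b_c^\pi=e_c+\sum_{\nu\succ c}v_\nu e_\nu .$$
In particular, $b_c^\pi\in M_\alpha(\Gamma)$ for all $\alpha\in\pi$.

(b) If $\pi=\alpha$, there are a foam $F':\Gamma\to\Gamma_0$, decorated over $R_\alpha$, and an integer $n$ with the following property. The coefficient of $T^ne_{c_0}$ in $F'(e_\nu)$ is a unit of $R_\alpha$ for $\nu=c$, and is zero unless $\nu\preceq c$.

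*Proof.* **The foam.** For each block $I$, put $\Gamma^I=\sum_{i\in I}\Gamma_i(c)$. If $|I|=1$, let $F^I$ be the product foam. Otherwise define a cobordism $G^I$ ending at the reduction of $\Gamma^I$:

- if $|I|=2$, it consists of births of all the contractible circles;
- if $|I|=3$, it consists of the births and zips of Lemma 5.

Lift $G^I$ to a foam $F^I$ by Lemma 6, one move at a time from the top. Superimpose the $F^I$ by Lemma 7 to get $F$. The coloring $c$ extends to a coloring κ of $F$. Its bottom restriction $c_0$ is α-essential for every $\alpha\in\pi$.

**Separating the blocks.** We use idempotent decorations, as in [RoW]. Let $A,A'$ be subsets of the same size with $|A\cap I|\ne|A'\cap I|$ for some block $I$. The multisets $x_A$ and $x_{A'}$ are different modulo every maximal ideal of $R_\pi$. So the kernels of evaluation at $x_A$ and at $x_{A'}$ are comaximal in the ring of symmetric polynomials over $R_\pi$.

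By the Chinese remainder theorem, each facet $f$ has a decoration with value 1 if $|A\cap I|=|\kappa(f)\cap I|$ for all $I$, and value 0 otherwise. Taking its degree-zero part, we may assume it is homogeneous. Put these decorations on all facets.

The surviving colorings are the tuples of colorings of the $F^I$, each with colors in $I$. Those with bottom $c_0$ are determined by their values on the cups of the $G^I$.

**Decorating the cups.** For each cup of $G^I$, choose a facet of $F$ along it, with color set $A$. Define the *color of the cup* to be the element of $A\cap I$ if $|A\cap I|=1$, and the element of $I\setminus A$ otherwise. For $j\in I$, use in these two cases respectively
$$\eta_j=\prod_{a\in A}(x_a-x_j)\qquad\text{or}\qquad \eta_j=\prod_{a\notin A}(x_a-x_j).$$
Both are values of symmetric polynomials in $x_A$ with coefficients in $R$. The decoration $\eta_j$ vanishes if the cup has color $j$. If the cup has color $i\neq j$, it equals $x_i-x_j$ times a unit of $R_\pi$.

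Let $i$ be the color of the cup under κ. Decorate the cup as follows.

- If $I=\{i,j\}$, use $\eta_j$ when the bicolored boundary circle is counterclockwise, and 1 otherwise.
- If $|I|=3$, use $\prod_{j\in I,\,j>i}\eta_j$ when the sl(3) boundary circle is counterclockwise, and $\prod_{j\in I,\,j<i}\eta_j$ otherwise.

These decorations cancel exactly the denominators that the cups contribute to (2) for pairs within a block. The zips contribute nothing for such pairs, because they create good bounces. Pairs in different blocks contribute units. Hence $w(F,\kappa)$ is a unit of $R_\pi$ times a power of $T$.

**Triangularity.** Let $\kappa'\ne\kappa$ have bottom $c_0$ and nonzero weight. The chain $Z(\kappa')-Z(\kappa)$ is a sum over blocks. Each summand can be computed on $G^I$, because the deleted facets contain all colors of $I$.

If $|I|=2$, only clockwise circles can change orientation. Each change adds to the projection a positive multiple of the disc bounded by that circle, since $\lambda_1>\dots>\lambda_N$.

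If $|I|=3$, the color of a counterclockwise circle can only decrease, and the color of a clockwise circle can only increase. Again, each change adds a positive multiple of the disc. To pass through the zips, consider the intersection number of the difference chain with a vertical segment starting at the bottom. As a function of the endpoint, it is constant on each complementary region of $G^I$. Just after the births it is nonnegative, and it is nonzero if a color has changed. Every complementary region of a zip meets both ends of the zip. So these two properties persist to the top.

Now (3) proves (a).

**Part (b).** Reflect $F$ to get a foam from Γ to $\Gamma_0$. Keep the idempotent decorations and remove the others. A cap of the α-surface has $\chi_+=1$ exactly when its circle is clockwise in $c$. Put $\eta_j$ on each such cap, where $j$ is the element of α that is not its color.

The distinguished coloring now has weight a unit times $T^n$, for some $n$. Any other surviving coloring with top $c_0$ changes a nonempty set of counterclockwise circles of $c$ into clockwise ones. If it sends $e_\nu$ to a $K$-multiple of $T^ne_{c_0}$, then $B(c,\nu)$ is a negative combination of their discs. So $\nu\prec c$. ∎

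**Lemma 9.** If $v\in M_\alpha(\Gamma)$ and $v_\nu=0$ for all $\nu<\mu$, then $v_\mu\in R_\alpha$.

*Proof.* After multiplying by a power of $T$, assume $\mu=c$. Apply $F'$ from Proposition 8(b). By Definition 3 and Lemma 4, the coefficient of $T^ne_{c_0}$ in $F'(v)$ lies in $R_\alpha$. This coefficient is a unit times $v_c$. ∎

## 6. Freeness: proof of Theorem A(1)

For small π, put $M_\pi=\bigcap_{\alpha\in\pi}M_\alpha(\Gamma)$ and $U_\pi=\operatorname{Spec}R_\pi$. Put $b^\pi_{(c,n)}=T^nb_c^\pi\in M_\pi$. By unique factorization,
$$\mathcal O(U_\pi\cap U_{\pi'})=\{g\in K: g\in R_\alpha\text{ for every }\alpha\text{ belonging to both }\pi\text{ and }\pi'\}.\tag{4}$$

Let $U$ be the union of the $U_\pi$, and let $Y$ be its complement in $\operatorname{Spec}R$. A prime in $Y$ contains three linearly independent differences $x_i-x_j$. So $Y$ is empty or has codimension at least three. Since $R$ is regular, local cohomology vanishes below this codimension, and
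$$H^1(U,\mathcal O)\cong H^2_Y(R)=0\tag{5}$$
(see [H, Exercises III.2.3 and III.3.4]).

Fix a coloring $c$. We construct $b_c\in M(\Gamma)$ with leading term $e_c$ by making the vectors $b_c^\pi$ agree, one coefficient at a time.

Start with $m^\pi=b_c^\pi$. Suppose that, for some state $\nu>c$, the homogeneous vectors $m^\pi\in M_\pi$ have leading term $e_c$ and agree at all states below ν. If α belongs to both π and π′, then $m^\pi-m^{\pi'}$ lies in $M_\alpha$ and vanishes below ν. By Lemma 9 and (4), the differences
$$m^\pi_\nu-m^{\pi'}_\nu$$
form a Čech 1-cocycle for the affine cover $\{U_\pi\}$ of $U$.

By (5), there are $r_{\pi,\nu}\in R_\pi$ such that $m^\pi_\nu-r_{\pi,\nu}$ is independent of π. Taking homogeneous components, we may assume they have the required degree. Replace $m^\pi$ by $m^\pi-r_{\pi,\nu}b_\nu^\pi$. The new vectors agree at ν as well. Continue with the next state.

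If Σ has boundary, the process stops. Otherwise it converges as a Laurent series in $T$. In either case the result satisfies, for every α,
$$b_c=b_c^\alpha-\sum_{\nu>c}r_{\alpha,\nu}\,b_\nu^\alpha .$$
The right side is an $\widehat{R_\alpha}$-linear combination of the finitely many vectors $b^\alpha_{c'}$. Hence $b_c\in M(\Gamma)$. It is homogeneous, with leading term $e_c$.

By Lemma 9, the leading coefficient of any nonzero homogeneous element of $M(\Gamma)$ lies in $\bigcap_\alpha R_\alpha=R$. Successively subtracting $R$-multiples of the vectors $T^nb_c$ expresses that element as an $\widehat R$-linear combination of the $b_c$. The vectors $T^nb_c$ have distinct leading states, so the $b_c$ are linearly independent. Finally, $b_c$ has degree $(\operatorname{rot}(c),[c])$. ∎

The last paragraph shows more generally that any homogeneous family in $M(\Gamma)$ with leading terms $e_c$ is a basis. The same holds for $M_\alpha(\Gamma)$ over $\widehat{R_\alpha}$. For N = 2 or 3 the one-block partition is small, so Proposition 8 itself gives an explicit basis of foams.

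**Example.** Take N = 3 and the honeycomb web on the torus with three hexagonal faces, with a constant vector field. This web has no circle, digon or square to reduce. Its graph is $K_{3,3}$, which has twelve Tait colorings. In six of them all bicolored circles are essential, and $\operatorname{rot}(c)=0$. In the other six the bicolored circles are the three face boundaries, and $\operatorname{rot}(c)=\pm1$, three times each. So the state space is free of quantum rank $3q+6+3q^{-1}$.

## 7. Comparison theorems and link homology

### Proof of Theorem A(2)

View the annulus as a disc with a neighborhood of its center removed, and let ℓ be the vertical line through the center. A foam in the annulus has the same weights (2) as it has in the disc.

An anchored foam may meet ℓ transversely, and each intersection point is labeled by a color set. The evaluation of a closed anchored foam in [A] is
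$$\sum_\kappa\langle F,\kappa\rangle\prod_{i<j}(x_i-x_j)^{|F_{ij}\cap\ell|/2},$$
summed over the colorings that agree with the labels. We use from [A] that the resulting state spaces are free over $R$.

For an anchored foam with boundary, let $n_{ij}^+$ be the number of positive intersections of $F_{ij}$ with ℓ. It is determined by the labels. Let $\Phi(F)$ be $\prod_{i<j}(x_i-x_j)^{n_{ij}^+}$ times the map defined by (2) in the disc, using only the colorings that agree with the labels.

Then Φ respects composition. On closed foams it is the anchored evaluation, since there $n_{ij}^+=|F_{ij}\cap\ell|/2$. Over $\operatorname{Frac}R$, the covectors $\Phi(F)$ for $F:\Gamma\to\emptyset$ span all the planar foam covectors, as one sees by summing over labels. By (RW1), they span the whole dual space. So Φ identifies the anchored state space, naturally in Γ, with
$$A(\Gamma)=\operatorname{span}_R\{\Phi(F)(1)\mid F:\emptyset\to\Gamma\}\subset V(\Gamma).$$

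We first show $A(\Gamma)\subset M(\Gamma)$. Cutting out a neighborhood of ℓ writes an anchored foam, up to isotopy, as nested anchored cups followed by a foam in the annulus. The cups give $\pm e_{c_0}$, where $c_0$ is a coloring of concentric circles. Such a coloring is α-essential for every α, which proves the inclusion. For radial ξ, the vector $e_{c_0}$ has quantum degree zero, and $[c_0]$ is the signed count of anchor labels. So the gradings correspond.

Conversely, let $c$ be α-essential. Choose a foam ending at $\Gamma^I$ for each block $I$ of the partition α, as follows.

- For a singleton block, start from concentric circles and use isotopies and births.
- For the block α, the reduction consists of essential circles, which we isotope to be concentric. Height functions are single-valued on the annulus. Apply the construction of Lemma 6 to the whole annulus, with $G$ the product and φ radial at the bottom. The resulting foam starts from concentric circles.

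Make the bottom circles of different blocks disjoint. Superimpose these foams and add the idempotent decorations. The α-surface is a product, so this foam sends some $e_{c_0}\in A(\Gamma_0)$ to $e_c$ times a unit of $R_\alpha$. Thus $e_c\in R_\alpha A(\Gamma)$.

Since $A$ is preserved by foams, it follows that $M_\alpha(\Gamma)=R_\alpha A(\Gamma)$ for every web. As $A(\Gamma)$ is free,
$$M(\Gamma)=\bigcap_\alpha R_\alpha A(\Gamma)=A(\Gamma).$$

For the disc, use the same argument without anchor points. An α-essential coloring then has empty α-curve. So every $\Gamma^I$ is a union of circles and is created by births from the empty web. Freeness is (RW1). ∎

### Proof of Theorem A(3)

Use primes for objects defined with Σ′. For webs and foams in Σ, the modules $V$ and the maps between them are the same for both surfaces.

Join the center of each removed disc to $\partial\Sigma'$ by an arc. Let $f(c)$ be the total intersection number of $z(c)$ with these arcs, where a small counterclockwise loop around a center counts $+1$. Since $f(c)$ depends only on $[c]\in H_1(\Sigma)^N$, it defines a grading on $V$ preserved by foams in Σ.

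Filter $M'(\Gamma)$ and $M'_\alpha(\Gamma)$ by the conditions $f\ge m$. Their associated graded modules are the spans in $V(\Gamma)$ of the lowest $f$-components of their elements. Since $c\prec'c'$ implies $f(c)\le f(c')$, we may choose the total order for Σ′ to refine $f$. Its restrictions are valid orders for Σ.

Fix α and $c$. Proposition 8(a) in Σ gives a foam $F_2$ from some $(\Gamma_1,c_1)$ to Γ. Apply it again in Σ′ to $c_1$, obtaining a foam $F_1$ from some $(\Gamma_0,c_0)$ to $\Gamma_1$.

Every α-circle of $c_1$ that is contractible in Σ′ encloses a removed disc. So all non-leading terms of $F_1(e_{c_0})$ have $f>f(c_1)$. Up to a unit, the vector $F_2F_1(e_{c_0})\in M'_\alpha$ therefore has lowest component $b_c^\alpha$ and leading term $e_c$. These vectors form a basis of $M'_\alpha$, and their lowest components form a basis of $M_\alpha$. Hence $\operatorname{gr}M'_\alpha=M_\alpha$.

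The lowest component of a basis vector $b_c'\in M'$ thus lies in every $M_\alpha$, and so in $M$. It has leading term $e_c$. These components form a basis of $M$, which proves $\operatorname{gr}M'=M$. ∎

### Proof of Corollary B

Ehrig, Tubbenhauer and Wedrich [ETW] associate a bounded complex of webs and foams to a colored tangle diagram. They prove Reidemeister invariance and the movie moves in the Robert–Wagner foam category of a disc. Their paper is written over $\mathbb C$ and explains the adjustments needed over $\mathbb Z$. These statements are local. They therefore give a functor from links in $\Sigma\times[0,1]$ and their cobordisms to the homotopy category of complexes over the additive, graded closure of the foam category of Σ; see [GW], and [QW] for N = 2.

Apply $M$ to obtain $C_\Sigma(L)$. Its terms are free of finite rank by A(1). By A(3), the complex $C_{\Sigma'}(L)$ has a finite filtration with associated graded complex $C_\Sigma(L)$. The graded pieces are free, so this remains true after tensoring with any $R$-algebra. The spectral sequence of this filtration is the one claimed. For planar Σ, take Σ′ to be the disc and use A(2). ∎
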